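\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tO}{\widetilde{O}}
\newcommand{\wrap}{\operatorname{wrap}}

\title{A Simpler Algorithm for Rooted Edge Connectivity\\ in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Chekuri and Quanrud showed that a minimum rooted cut in a simple directed graph with $n$ vertices and integer weights at most $U$ can be found in $\tO(n^2U)$ randomized time. They combine two algorithms: $(s,t)$-flows to sampled sinks when the sink component is large, and Gabow's matroid algorithm when it is small. We give a short proof of the same theorem in which one procedure handles both regimes. It samples sinks in batches, uses one $(s,t)$-cut to enclose each batch in a small set, and treats the sinks of the batch inside that set. The analysis consists of a degree count and one application of submodularity. It needs no matroids, arborescences or recursion, and no estimate of the connectivity. The only black box is the $(s,t)$-flow algorithm that the original proof also uses.
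\end{abstract}

\section{Introduction}

Consider a directed graph $G=(V,E)$ with $n\ge 2$ vertices, $m$ edges, and weights $w:E\to\{1,\dots,U\}$. We assume that $G$ is \emph{simple}, meaning that each ordered pair of vertices is joined by at most one edge. Fix a \emph{root} $r\in V$. For $S\subseteq V-r$, write $\rho(S)$ for the total weight of the edges entering $S$. When $S$ is nonempty, these edges form an \emph{$r$-cut} with \emph{sink component} $S$. The \emph{rooted edge connectivity} is
\[
  \lambda=\min\{\rho(S): \emptyset\neq S\subseteq V-r\}.
\]
Solving the rooted problem in $G$ and in its reverse gives a global minimum cut of $G$.

\paragraph{Rooted edge connectivity:}
Trying every sink $t$ finds a minimum $r$-cut with $n-1$ maximum flows. Hao and Orlin \cite{ho} amortized these flows to $O(mn\log(n^2/m))$ time. Gabow \cite{gabow} obtained $O(m\lambda\log(n^2/m))$ time by a matroid method that rests on Edmonds' arborescence packing theorem. All of these bounds can be cubic in $n$, even for unit weights and even if flows take linear time. Chekuri and Quanrud \cite{cq} brought the running time down to nearly quadratic.\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $n$. ``With high probability'' means with probability at least $1-n^{-c}$ for any desired constant $c$.}

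\begin{theorem}[\cite{cq}]\label{thm:main}
  Given a simple directed graph on $n$ vertices with edge weights in $\{1,\dots,U\}$, and a root $r$, a randomized algorithm finds a minimum $r$-cut with high probability in $\tO(n^2U)$ time.
\end{theorem}

This paper gives a simpler proof of Theorem~\ref{thm:main}. The proof in \cite{cq} depends on two substantial results. One is Gabow's algorithm, which we eliminate. The other is the following flow algorithm, which is the only result that we assume.

\begin{theorem}[van den Brand et al.\ {\cite[Theorem 1.4 and Corollary 7.9]{brand}}]\label{thm:flow}
  In a directed network with $N$ vertices, $M$ edges and integer capacities at most $C$, a maximum $(s,t)$-flow, and hence a minimum $(s,t)$-cut, can be computed with high probability in $(M+N^{1.5})\log^{O(1)}(NC)$ time.
\end{theorem}

\begin{table}[t]
  \centering
  \renewcommand{\arraystretch}{1.3}
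  \begin{tabularx}{\textwidth}{|l|c|X|}
    \hline
    Proof & Flow time used & Other results used \\
    \hline
    Chekuri and Quanrud \cite{cq} & $\tO(M+N^{1.5})$ & Gabow's algorithm, and through it Edmonds' theorem. \\
    \hline
    Fleischmann et al.\ \cite{flsw} & $\tO(M)$ \cite{wice} & Edmonds' theorem, Tarjan's algorithm for two disjoint arborescences, flow rounding, heavy-light decomposition, and the 1-respecting cut algorithm of \cite{cen}. \\
    \hline
    This paper & $\tO(M+N^{1.5})$ & None. \\
    \hline
  \end{tabularx}
  \caption{Routes to Theorem~\ref{thm:main} and their dependencies. The second route gives the stronger bound $\tO(m)$ for polynomially bounded weights.}
  \label{tab:proofs}
\end{table}

\subsection{Key ideas}

Suppose that the sink component $T$ of a minimum $r$-cut has about $k\ge2$ vertices, and take $U=1$ for this discussion. We start from the observation of \cite{cq} that all vertices of $T$ have in-degree $O(k)$. Only $O(nk)$ edges enter such vertices, and $O(n/k)$ random sinks are likely to hit $T$. If we run one flow per sink, the $M$ terms of Theorem~\ref{thm:flow} add up to $O(n^2)$. The $N^{1.5}$ terms, however, add up to $n^{2.5}/k$. This is why \cite{cq} needs a second algorithm for $k<\sqrt n$.

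We instead reduce the number of vertices in the flow networks. Add a charge of $1/k$ for each vertex on the sink side. Cut values are integers, so the charge never makes it profitable to drop part of a minimal $T$. On the other hand, the cheapest set containing a batch of $b$ sinks now has only $O(k^2b)$ vertices. By submodularity, this set contains all of $T$ as soon as one of the sinks lies in $T$. So we compute it with one flow, and then run the $b$ individual flows inside it. For $b=\lceil\sqrt n/k\rceil$ there are $O(\sqrt n)$ batches, and the networks for one batch have $O(n)$ vertices in total. The $N^{1.5}$ terms now also add up to $O(n^2)$.

\paragraph{Recent related work.}
Charging for vertices amounts to adding light edges out of the root, a device used by Cen et al.\ \cite{cen}. Combining such edges with uncrossing to enclose a set of sinks is the \emph{shrink-wrapping} technique of Quanrud \cite{quanrud}, and Lemma~\ref{lem:wrap} below is a variant of his lemmas. He applies the technique recursively, inside a search over the cut value and the volume of the sink component, to approximate weighted minimum cuts. (See also Mosenzon \cite{mosenzon}.) He notes that it gives an exact algorithm with $\tO(\lambda)$ flows. Substituting that algorithm for Gabow's would keep the two regimes of \cite{cq} and add the recursion and the searches. Our contribution is to show that all of these can be dropped. The degree bound lets us force the sinks into the sink side without knowing $\lambda$, and a single wrapping step then suffices for every $k$.

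Fleischmann, Li, Saranurak and Wang \cite{flsw} recently reduced weighted directed minimum cut to flows of total size $\tO(m)$, by repeatedly resampling an arborescence. With the nearly linear time flow algorithm just announced by Wice \cite{wice}, this implies Theorem~\ref{thm:main} and more. The argument is considerably longer and has more dependencies (Table~\ref{tab:proofs}). Our proof uses neither result. Remark~\ref{rem:linear} explains how it shortens if one does assume \cite{wice}.

\section{Edge connectivity}

We prove Theorem~\ref{thm:main} in this section. Section~\ref{sec:degree} bounds the in-degrees in the sink component. Section~\ref{sec:wrap} introduces the only subroutine, and Section~\ref{sec:algorithm} gives the algorithm.

Throughout, $T$ is a fixed inclusion-minimal nonempty subset of $V-r$ with $\rho(T)=\lambda$. Since the weights are integers,
\begin{equation}\label{eq:gap}
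  \rho(S)\ge\lambda+1\qquad\text{whenever }\emptyset\ne S\subsetneq T.
\end{equation}
We write $\rho(v)=\rho(\{v\})$ for the weighted in-degree of $v$. The function $\rho$ is submodular, that is, $\rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y)$, as one checks edge by edge.

\subsection{In-degrees in the sink component}\label{sec:degree}

The first lemma is the observation of \cite{cq}, who point to a similar count in \cite{ms}.

\begin{lemma}\label{lem:degree}
  If $|T|\ge2$, then $\rho(v)<2U|T|$ for all $v\in T$.
\end{lemma}

\begin{proof}
  Every vertex of $T$ has weighted in-degree at least $\lambda$. As $G$ is simple, at most $U(|T|-1)$ of this comes from within $T$. Hence
  \[
    \lambda|T|\le\sum_{v\in T}\rho(v)\le\lambda+U|T|(|T|-1),
  \]
  which gives $\lambda\le U|T|$. Each $v\in T$ therefore has $\rho(v)\le\lambda+U(|T|-1)<2U|T|$.
\end{proof}

\subsection{The Wrapping Lemma}\label{sec:wrap}

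Fix a positive integer $k$, which serves as a guess for $|T|$, and define
\[
  V_k=\{v\in V-r:\rho(v)<2Uk\},\qquad f(S)=k\rho(S)+|S|.
\]
The function $f$ is also submodular. For $\emptyset\ne A\subseteq W\subseteq V_k$, let
\[
  \wrap(A,W)=\text{any set $Z$ minimizing $f(Z)$ subject to } A\subseteq Z\subseteq W.
\]

\paragraph{A wrap is one $(s,t)$-cut.}
Take the edges with head in $W$, multiply their weights by $k$, and move every tail outside $W$ to $r$. Add an edge of capacity $1$ from $r$ to each vertex of $W$, and merge $A$ into a single sink. The cuts separating $r$ from this sink correspond to the sets $Z$ with $A\subseteq Z\subseteq W$, and the cut for $Z$ has capacity $f(Z)$. The network has at most $|W|+1\le n$ vertices. Since fewer than $2Uk$ edges of $G$ enter each vertex of $V_k$, it has $O(nUk)$ edges and can be built from the lists of incoming edges in $O(nUk)$ time.

\paragraph{A wrap is small and does not split $T$.}
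The next lemma gives both the running time and the correctness of the algorithm.

\begin{lemma}\label{lem:wrap}
  Let $Z=\wrap(A,W)$.
  \begin{enumerate}
  \item $|Z|\le 2Uk^2|A|$.
  \item Suppose that $|T|\le k$, $T\subseteq W$ and $A\cap T\neq\emptyset$. Then $T\subseteq Z$. If in addition $A\subseteq T$, then $Z=T$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The set $A$ is feasible, so
  \[
    |Z|\le f(Z)\le f(A)\le\sum_{a\in A}\bigl(k\rho(a)+1\bigr)\le 2Uk^2|A|.
  \]
  In the second part, $Z\cup T$ is feasible, so $f(Z\cup T)\ge f(Z)$. Submodularity then gives
  \[
    f(Z\cap T)\le f(T)\le k(\lambda+1).
  \]
  As $Z\cap T$ is nonempty, it follows that $\rho(Z\cap T)<\lambda+1$. By \eqref{eq:gap}, $Z\cap T=T$.

  If $A\subseteq T$, then $T$ is feasible, so $f(Z)\le f(T)$. Since $\rho(Z)\ge\lambda=\rho(T)$, this forces $|Z|\le|T|$, and thus $Z=T$.
\end{proof}

\subsection{The algorithm for rooted edge connectivity}\label{sec:algorithm}

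We recall the theorem before proving it.

\begin{restated}
  Given a simple directed graph on $n$ vertices with edge weights in $\{1,\dots,U\}$, and a root $r$, a randomized algorithm finds a minimum $r$-cut with high probability in $\tO(n^2U)$ time.
\end{restated}

\begin{proof}
  We may assume that $U\le n$ and that all $(s,t)$-cuts are computed correctly.\footnote{If $U>n$, apply Theorem~\ref{thm:flow} to each of the $n-1$ possible sinks. This takes $n^3\log^{O(1)}U=\tO(n^2U)$ time. If $U\le n$, all our capacities are polynomial in $n$. Repeating each cut computation $O(\log n)$ times and keeping the best cut makes its failure probability an arbitrarily small inverse polynomial in $n$, even on a small network. A union bound covers all calls. We halt the algorithm if it exceeds its time bound, which can happen only after a failed call.}
  Record every singleton in $V-r$ as a candidate. Then, for each power of two $k$ with $2\le k<2n$ and $V_k\ne\emptyset$, do the following.
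  \begin{enumerate}
  \item Draw $\lceil 2n/k\rceil$ sinks from $V_k$, independently and uniformly. Split them into batches of $b=\lceil\sqrt n/k\rceil$ sinks, where the last batch may be smaller.
  \item For each batch $A$, compute $Z_A=\wrap(A,V_k)$. For each $t\in A$, record $\wrap(\{t\},Z_A)$ as a candidate.
  \end{enumerate}
  Return a candidate $S$ minimizing $\rho(S)$.

  \medskip\noindent\emph{Correctness.}
  Every candidate is a nonempty subset of $V-r$, so it suffices that $T$ be a candidate. This is clear if $|T|=1$. Otherwise consider the $k$ with $k/2<|T|\le k$. Lemma~\ref{lem:degree} gives $T\subseteq V_k$, so each draw lies in $T$ with probability at least $k/(2n)$. With probability at least $1-1/e$, some batch $A$ contains a sink $t\in T$. Two applications of Lemma~\ref{lem:wrap} then give $T\subseteq Z_A$ and $\wrap(\{t\},Z_A)=T$. The best of $O(\log n)$ independent runs is therefore a minimum $r$-cut with high probability.

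  \medskip\noindent\emph{Running time.}
  Fix $k$. We build $O(n/k)$ networks with $O(nUk)$ edges each. Building them, evaluating the candidates, and paying the $M$ terms of Theorem~\ref{thm:flow} takes $\tO(n^2U)$ time.

  For the $N^{1.5}$ terms, we claim that $b|Z_A|\le 8nU$ for every batch $A$. This is immediate if $b=1$. If $b>1$, then $kb\le2\sqrt n$, and Lemma~\ref{lem:wrap} gives $b|Z_A|\le 2Uk^2b^2\le 8nU$. Thus the networks for one batch have at most $n+b(|Z_A|+1)=O(nU)$ vertices in total. There are $O(\sqrt n)$ batches, and each network has $N\le n$ vertices, so
  \[
    \sum N^{1.5}\le\sqrt n\,\sum N=\sqrt n\cdot O(\sqrt n)\cdot O(nU)=O(n^2U).
  \]
  Summing over the $O(\log n)$ values of $k$ and the $O(\log n)$ runs gives $\tO(n^2U)$.
\end{proof}

\begin{remark}\label{rem:linear}
  Wrapping serves only to pay for the $N^{1.5}$ terms. If one assumes the $\tO(M)$ expected time flow algorithm of \cite[Corollary 5.1]{wice}, then the sampling idea of \cite{cq} suffices by itself, and it can be run as a single loop. Check the singletons. For $i=1,\dots,n$, let $k=\lfloor n/i\rfloor$, draw a uniform sink $t\in V_k$ if there is one, and minimize $\rho(S)$ subject to $t\in S\subseteq V_k$. The networks have $\sum_i O(n^2U/i)=O(n^2U\log n)$ edges in total. If $|T|\ge2$, then $T\subseteq V_k$ in the first $\lfloor n/|T|\rfloor\ge n/(2|T|)$ iterations, by Lemma~\ref{lem:degree}. With probability at least $1-e^{-1/2}$, one of these iterations draws a sink in $T$ and so finds a minimum $r$-cut.
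\end{remark}

\end{document}
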